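# Sharp approximation rates for modReLU networks, from two hidden layers to unbounded depth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caragea, Lee, Maly, Pfander and Voigtlaender approximate $W^{n,\infty}$ functions on the unit cube of $\mathbb C^d$ to accuracy $\varepsilon$ by modReLU networks of depth $O(\log(1/\varepsilon))$ with $O(\varepsilon^{-2d/n}\log^2(1/\varepsilon))$ weights. We determine the optimal number of weights up to constant factors. It is $\varepsilon^{-2d/n}/\log(1/\varepsilon)$ with two hidden layers, $\varepsilon^{-2d/n}/\log^2(1/\varepsilon)$ at logarithmic depth, and $\varepsilon^{-d/n}$ at unrestricted depth. The first two lower bounds allow exponentially large weights. The third makes no assumption on the weights.

## 1. Setting and results

Let $\rho(t)=\max(t,0)$, and let $\sigma(z)=\rho(|z|-1)\operatorname{sgn}z$ be the modReLU. A *network of depth $L$* is a map $\mathbb C^d\to\mathbb C$ composed of $L$ complex affine maps, with $\sigma$ applied componentwise between them. It has $L-1$ hidden layers. Its *weights* are its nonzero matrix entries and biases. An *architecture* prescribes the layer sizes and the positions that may carry weights. Let $\mathcal N(W,L,B)$ be the set of networks of depth at most $L$ with at most $W$ weights, each of modulus at most $B$.

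Put $D=2d$, and identify $z\in\mathbb C^d$ with $x=(\operatorname{Re}z,\operatorname{Im}z)\in\mathbb R^D$. Let $Q=[0,1]^D$. As in [1], $\mathcal F$ is the set of $g:Q\to\mathbb C$ whose real and imaginary parts have all derivatives of order less than $n$ bounded by $1$, with those of order $n-1$ being $1$-Lipschitz. Define
$$E_p(W,L,B)=\sup_{g\in\mathcal F}\ \inf_{F\in\mathcal N(W,L,B)}\|g-F\|_{L^p(Q)}.$$
Logarithms are to base $2$. Constants $c,C$ and implied constants depend only on $d,n$, unless stated otherwise.

### Previous results

The main theorem of [1] is the first row of the table below. That paper also shows that the exponent $2d/n$ is optimal for polylogarithmic depth and polynomially bounded weights. It leaves open what happens at bounded depth, at very large depth, and for large weights.

The best rate for modReLU that we know of is due to Geuchen and Voigtlaender [2]. They obtain $O(\varepsilon^{-2d/n})$ weights with one hidden layer, without a bound on their magnitude. This is optimal if the weights must depend continuously on $g$. The faster rates in [2, 3] use specially constructed activations.

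For real ReLU networks, a line of work including [4–10] culminates in a recent theorem of Nagler [11]. It gives error $O((N^2K^2\log N)^{-n/D})$ with width $O(N)$, depth $O(K)$ and weights bounded by $1$. The depth needed for this rate must grow with $n/D$ [4, Theorem 6]. Lower bounds for ReLU networks with arbitrary weights rest on VC-dimension estimates for piecewise polynomial activations [12, 13]. These do not cover $\sigma$, which involves a square root.

### New results

**Theorem 1 (two hidden layers).** For every $\varepsilon\in(0,1)$ there is an architecture of depth $3$ with at most
$$C\,\varepsilon^{-2d/n}/\log(2/\varepsilon)$$
weights and the following property. Every $g\in\mathcal F$ is uniformly within $\varepsilon$ of a network of this architecture whose weights are bounded by $C\varepsilon^{-1-(2d+2)/n}\le C\varepsilon^{-5d}$.

**Theorem 2 (larger depth).** There is $L_0=L_0(d,n)$ such that, for $L_0\le L\le W$,
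$$E_\infty(W,L,2)\le C\big(WL\log(2W/L)\big)^{-n/(2d)}.$$
The architecture can be chosen independently of $g$.

**Theorem 3 (lower bound).** For $2\le L\le W$ and $2\le B\le\infty$, we have $E_1(W,L,B)\ge cV^{-n/(2d)}$, where
$$V=\min\big\{W^2,\ \ WL\log(BW/L),\ \ WL\log(W\log B)\big\}.$$

In Theorem 3, the architecture and the weights may depend on $g$ in any way.

**Corollary 4 (sharp rates).** Let $1\le p\le\infty$ and $W\ge2$.

(a) Fix $\eta,\beta>0$. If $3\le L\le W^{1-\eta}$ and $W^{n+3}\le B\le2^{W^\beta}$, then
$$E_p(W,L,B)\asymp(WL\log W)^{-n/(2d)},$$
with constants depending also on $\eta,\beta$. For $L\ge L_0$, the condition $B\ge W^{n+3}$ can be replaced by $B\ge2$.

(b) For $L_0\le L\le W$, we have $E_p(W,L,2)\asymp(WL\log(2W/L))^{-n/(2d)}$.

(c) For $2\le B\le\infty$, we have $E_p(W,\infty,B)\asymp W^{-n/d}$.

Omitting constants, the results compare as follows.

| Result | Depth | Number of weights | Weight bound |
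|---|---|---|---|
| [1] | $\log(1/\varepsilon)$ | $\varepsilon^{-2d/n}\log^2(1/\varepsilon)$ | $\varepsilon^{-44d}$ |
| [2] | $2$ | $\varepsilon^{-2d/n}$ | none given |
| Theorem 1 | $3$ | $\varepsilon^{-2d/n}/\log(1/\varepsilon)$ | $\varepsilon^{-5d}$ |
| Theorem 2 | $\log(1/\varepsilon)$ | $\varepsilon^{-2d/n}/\log^2(1/\varepsilon)$ | $2$ |
| Theorem 2 | $\varepsilon^{-d/n}$ | $\varepsilon^{-d/n}$ | $2$ |

By Theorem 3, the number of weights in each of the last three rows is optimal up to a constant factor. Theorem 3 also extends the optimality of the exponent $2d/n$ to depth $\varepsilon^{-o(1)}$ and weights as large as $\exp\exp(\varepsilon^{-o(1)})$.

Theorems 1 and 3 are the main contributions, and neither uses [11]. Theorem 2 transfers Nagler's theorem to modReLU; the work there lies in keeping the weights bounded. Theorem 1 has no ReLU counterpart for $n>8d$, because ReLU networks with two hidden layers cannot beat the rate $W^{-4}$ even for a quadratic function [4, Theorem 6].

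Two questions remain open. We do not know whether the logarithmic gain is possible with one hidden layer. For completely unrestricted weights, we determine the rate at unrestricted depth, but not at depth $L=o(W)$.

## 2. Elementary properties of modReLU

We use three facts from [1]. The map $\sigma$ is $1$-Lipschitz, and
$$\sigma(1+t)=\rho(t)\quad(t\in\mathbb R,\ t\ge-2),\qquad \sigma(2w)-\sigma(w)=w\quad(|w|\ge1).\tag{1}$$

A single neuron approximates the ReLU of the real part.

**Lemma 5.** For all $v\in\mathbb C$, $\ |\sigma(1+v)-\rho(\operatorname{Re}v)|\le3|v|^2$.

*Proof.* Put $w=1+v$. Then
$$1+\operatorname{Re}v\le|w|\le\tfrac12(1+|w|^2)=1+\operatorname{Re}v+\tfrac12|v|^2.$$
Hence $\rho(|w|-1)$ is within $|v|^2/2$ of $\rho(\operatorname{Re}v)$. If $|w|\le1$, then $\sigma(w)=\rho(|w|-1)=0$. Otherwise $|\operatorname{sgn}w-1|\le(|w|-1)+|v|\le2|v|$, so $|\sigma(w)-\rho(|w|-1)|\le2|v|^2$. ∎

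One hidden layer can multiply several numbers. The proof uses finite differences, as in [14, 2].

**Lemma 6.** Let $q\ge2$ and $a\ge1$ be integers. There are finitely many $\gamma_l\in\mathbb C$ and $v_l\in\mathbb R^q$ such that, for every $M\ge1$, the function
$$\Pi_M(y)=M\sum_l\gamma_l\,\sigma\big(2+iM^{-1/q}\,v_l\cdot y\big)$$
is $CM$-Lipschitz on $\mathbb C^q$ and satisfies $|\Pi_M(y)-y_1\cdots y_q|\le CM^{-a}$ on $[-1,1]^q$. Here $C=C(q,a)$.

*Proof.* For real $t$ let
$$h(t)=\sigma(2+it)=(2+it)\big(1-(4+t^2)^{-1/2}\big).$$
Every even Taylor coefficient of the even function $(4+t^2)^{-1/2}$ is nonzero. Hence $h^{(q)}(0)\ne0$.

Point evaluations span the dual of the space of polynomials on $\mathbb R^q$ of degree less than $q(a+1)$. So we can choose $\gamma_l,v_l$ such that, on this space,
$$\sum_l\gamma_lP(v_l)=\partial_1\cdots\partial_qP(0)\big/h^{(q)}(0).$$
Let $T$ be the Taylor polynomial of $h$ at $0$ of degree $q(a+1)-1$. For $P(v)=T(M^{-1/q}v\cdot y)$, the right side equals $M^{-1}y_1\cdots y_q$. Replacing $T$ by $h$ changes the left side by $O(M^{-a-1})$. This proves the error bound. The Lipschitz bound follows from that of $\sigma$. ∎

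## 3. Two hidden layers: proof of Theorem 1

We expand $g$ in local basis functions whose coefficients come from a fixed finite set. We then group equal coefficients into combinatorial boxes. A box with up to $r^2$ terms will cost only $O(r)$ weights, and $r$ can be taken logarithmic in the grid size.

### 3.1. An expansion with bounded digits

Let $\varphi(t)=\rho(1-|t|)=\rho(t+1)-2\rho(t)+\rho(t-1)$. Put
$$\varphi_\alpha(u)=\prod_{s=1}^D\varphi(u_s)\,u_s^{\alpha_s},\qquad G_j=\{0,\dots,2^j\}^D.$$
Quantized multiscale expansions like the following one are classical; compare [8].

**Lemma 7.** For $g\in\mathcal F$ there are Gaussian integers $a_{j,\alpha,k}$ of modulus at most $C$ such that, for every $J\ge0$, the function
$$g_J(x)=\sum_{j=0}^J2^{-jn-D}\sum_{|\alpha|<n}\ \sum_{k\in G_j}a_{j,\alpha,k}\,\varphi_\alpha(2^jx-k)$$
satisfies $\|g-g_J\|_{L^\infty(Q)}\le C2^{-Jn}$.

*Proof.* It suffices to treat $f=\operatorname{Re}g$ and $f=\operatorname{Im}g$ separately, with integer coefficients.

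For $k\in G_j$, take the Taylor polynomial of $f$ of degree $n-1$ at $2^{-j}k$. Write it in the variable $u=2^jx-k$, and round its coefficients to multiples of $2^{-jn}$. Call the result $P_{j,k}$. By Taylor's theorem,
$$|f-P_{j,k}|\le C2^{-jn}\quad\text{on }Q_{j,k}:=\{x\in Q:|2^jx-k|_\infty\le1\}.\tag{2}$$
The functions $\Phi_{j,k}(x)=\varphi_0(2^jx-k)$, $k\in G_j$, form a partition of unity on $Q$. Hence $f_j=\sum_k\Phi_{j,k}P_{j,k}$ satisfies $|f-f_j|\le C2^{-jn}$ on $Q$.

For $j\ge1$, on $Q$ we have
$$\Phi_{j-1,k'}=\sum_{k\in G_j}\lambda_{k,k'}\Phi_{j,k},\qquad\lambda_{k,k'}=\varphi_0(k/2-k').$$
The numbers $\lambda_{k,k'}$ are nonnegative multiples of $2^{-D}$. They sum to $1$ over $k'\in G_{j-1}$, and they vanish unless $|k-2k'|_\infty\le1$. Therefore
$$f_j-f_{j-1}=\sum_k\Phi_{j,k}R_{j,k},\qquad R_{j,k}=\sum_{k'}\lambda_{k,k'}(P_{j,k}-P_{j-1,k'}).$$

We have $2^{j-1}x-k'=(u+k-2k')/2$, and all degrees are less than $n$. So the coefficients of $R_{j,k}$ in the variable $u$ are multiples of $2^{-jn-D}$.

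If $\lambda_{k,k'}\neq0$, then $Q_{j,k}\subset Q_{j-1,k'}$. Thus (2) gives $|R_{j,k}|\le C2^{-jn}$ on $Q_{j,k}$. In the variable $u$, this set contains a unit cube with a vertex at $0$. By equivalence of norms on polynomials of degree less than $n$, the coefficients of $R_{j,k}$ are $O(2^{-jn})$.

Likewise, $P_{0,k}$ has bounded integer coefficients. Now sum $f_J=f_0+\sum_{j=1}^J(f_j-f_{j-1})$. ∎

### 3.2. Partition into boxes

The next lemma is Lupanov's grouping argument for Boolean matrices [15]. Yarotsky used a related reuse of patterns for univariate Lipschitz functions [4, Theorem 2]. The lemma needs $D\ge2$, which is automatic here.

**Lemma 8.** Put $r_j=\lfloor j/2\rfloor+1$. Every $S\subset G_j$ is a disjoint union of at most $C2^{jD}/r_j^2$ nonempty sets $I_1\times\dots\times I_D$ with all $|I_s|\le r_j$.

*Proof.* Write $r=r_j$ and $N=2^j+1$. Split the range of the first coordinate into $\lceil N/r\rceil$ blocks of size at most $r$. Fix one block, and fix $k_3,\dots,k_D$.

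Classify the $N$ values of $k_2$ by the pattern
$$\{k_1\text{ in the block}:(k_1,k_2,\dots,k_D)\in S\}.$$
There are at most $2^r$ classes. Cutting the classes into pieces of size at most $r$ gives at most $N/r+2^r$ pieces in total. A piece $I_2$ with nonempty pattern $I_1$ yields the box $I_1\times I_2\times\{k_3\}\times\dots\times\{k_D\}$.

These boxes partition $S$. Since $r2^r\le CN$, their number is at most
$$N^{D-2}\lceil N/r\rceil\,(N/r+2^r)\le CN^D/r^2.\qquad∎$$

### 3.3. The network

Fix $J$ and put $M=2^J$. A *type* is a triple $(\alpha,a,e)$, where $|\alpha|<n$, $a$ is a possible digit in Lemma 7, and $e\in\{0,1,2\}^D$. There are $O(1)$ types. For each level $j\le J$ and each type, apply Lemma 8 to
$$S=\{k\in G_j:\ a_{j,\alpha,k}=a,\ \ k\equiv e\pmod3\}.$$
This writes $g_J$ as a sum of terms
$$2^{-jn-D}a\sum_{k\in I_1\times\dots\times I_D}\varphi_\alpha(2^jx-k),\tag{3}$$
with at most $C2^{jD}/r_j^2$ terms at level $j$.

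**Each term is a product.** For a finite set $I$ of integers that are congruent modulo $3$, put
$$X_I(t)=\sum_{k\in I}\varphi(t-k),\qquad Y_I(t)=\sum_{k\in I}\big(\varphi(t-k-1)-\varphi(t-k+1)\big).$$
Both are signed sums of distinct integer translates of $\varphi$, so both take values in $[-1,1]$. If $k\in I$ and $|t-k|\le1$, then $Y_I(t)=t-k$. Hence the sum in (3) equals
$$\prod_{s=1}^DX_{I_s}(2^jx_s)\,Y_{I_s}(2^jx_s)^{\alpha_s}.\tag{4}$$
This is a product of $q=D+|\alpha|$ factors in $[-1,1]$, where $2\le q<D+n$. We build one *module* for each such product.

**First hidden layer.** Each factor in (4) is a linear combination of at most $6r_j$ functions $\rho(x_s-b)$. The coefficients have modulus at most $2^{j+1}$, and $b\in[-2,3]$. We have $x_s-b=\operatorname{Re}\zeta$, where $\zeta=z_l-b$ or $\zeta=-iz_l-b$ for the appropriate $l$. On $Q$ we have $|\zeta|\le5$.

Put $\tau=M^{-D-n-1}$, and replace $\rho(x_s-b)$ by $\tau^{-1}\sigma(1+\tau\zeta)$. By Lemma 5, each factor changes by a complex number of modulus at most $Cr_j2^j\tau$. Every factor of every module gets its own neurons.

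**Second hidden layer.** Feed the approximate factors into $\Pi_M$ from Lemma 6, with accuracy exponent $D+n$. The result differs from (4) by at most
$$C\big(M^{-D-n}+Mr_j2^j\tau\big)\le Cr_j2^jM^{-D-n}.$$

**Output.** Let $F$ be the sum of all modules with the coefficients from (3). This is a network of depth $3$. Since $n\ge1$,
$$\|F-g_J\|_\infty\le C\sum_{j\le J}\frac{2^{jD}}{r_j^2}\,2^{-jn}\,r_j2^jM^{-D-n}\le CM^{-n}.$$
Thus $\|F-g\|_\infty\le C_1M^{-n}$ for a constant $C_1\ge1$.

**Size.** A module at level $j$ has $O(r_j)$ first-layer neurons, with two weights each. It has $O(1)$ second-layer neurons, with $O(r_j)$ weights each. So the total number of weights is at most
$$C\sum_{j\le J}2^{jD}/r_j\le CM^D/(J+1).$$
The weights of the three affine maps are $O(1)$, $O(M/\tau)=O(M^{D+n+2})$ and $O(M)$, respectively.

To make the architecture independent of $g$, reserve for each level and type the maximal number of modules allowed by Lemma 8. Reserve $6r_j$ neurons for each factor, and set unused weights to zero. The same count applies.

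Finally, take the least $J$ with $C_12^{-Jn}\le\varepsilon$. Then $M\asymp\varepsilon^{-1/n}$ and $J+1\asymp\log(2/\varepsilon)$. This proves Theorem 1. ∎

## 4. Larger depth: proof of Theorem 2

We use the following result, stated for integer smoothness.

**Theorem (Nagler [11, Theorem 3.1]).** There are $A\in\mathbb N$ and $C$, depending only on $n,D$, with the following property. Let $f:[0,1]^D\to\mathbb R$ have all derivatives of order less than $n$ bounded by $1$, with those of order $n-1$ being $1$-Lipschitz for $|\cdot|_\infty$. For all integers $N\ge2$ and $K\ge1$, there is a ReLU network with $AK$ hidden layers, width at most $AN$ and parameters in $[-1,1]$ that approximates $f$ uniformly within $C(N^2K^2\log N)^{-n/D}$.

Put $\varepsilon=(N^2K^2\log N)^{-n/D}$. Apply this theorem to $\operatorname{Re}g/\sqrt D$ and $\operatorname{Im}g/\sqrt D$, obtaining networks $\psi_1,\psi_2$. On $Q$, their preactivations and outputs are bounded by
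$$H=(AN+D+1)^{AK+1}.$$
Both $H$ and $1/\varepsilon$ are at most $N^{CK}$. So there is a positive integer $k\le CK$ with
$$\tau:=\sqrt D\,N^{-k}\le\varepsilon/(14H).$$
We run the computation at scale $\tau$ and amplify only at the end.

**Computation at scale $\tau$.** Multiply all biases of $\psi_j$ by $\tau$, and replace each $\rho(t)$ by $\sigma(1+t)$. This gives a modReLU network $\Psi_j$ on $\mathbb C^D$ with weights bounded by $2$. It is $H$-Lipschitz for the maximum norm. By homogeneity of $\rho$ and (1),
$$\Psi_j(\tau x)=\tau\psi_j(x)\qquad(x\in Q).$$

Prepend the layer
$$\xi=\big((\sigma(1+\tau z_l))_{l\le d},\ (\sigma(1-i\tau z_l))_{l\le d}\big).$$
By Lemma 5, $|\xi-\tau x|_\infty\le6\tau^2$. Hence $y=\Psi_1(\xi)+i\Psi_2(\xi)$ satisfies
$$|y-\tau(\psi_1+i\psi_2)(x)|\le12H\tau^2.$$
It follows that $|y|\le1$ and $|N^ky-g(z)|\le C\varepsilon$ on $Q$.

**Amplification.** Add two neurons $\sigma(2)=1$ to the last hidden layer. Then both $w=y+2$ and $w=2$ are affine forms in that layer with coefficients of modulus at most $1$, and both satisfy $|w|\ge1$.

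Given such a form $w$, append a layer with $N$ copies of the pair $\sigma(2w),\sigma(w)$. By (1), $Nw$ is a form of the same kind in the new layer. Do this $k$ times for both forms, and output
$$N^k(y+2)-2N^k=N^ky.$$

The resulting network has weights bounded by $2$, width at most $CN$ and depth at most $CK$. It fits in a fixed fully connected architecture with at most $CN^2K$ weights.

Now take $N=\lfloor2\sqrt{W/L}\rfloor$ and $K=\lfloor L/L_0\rfloor$, with $L_0$ a sufficiently large constant. The depth is then at most $L$, the number of weights is at most $W$, and $N^2K^2\log N\asymp WL\log(2W/L)$. This proves Theorem 2. ∎

The bound $2$ cannot be replaced by $1$. If all weights have modulus at most $1$, every hidden neuron vanishes at $z=0$. Then $|F(0)|\le1$, whereas $g\equiv1+i$ lies in $\mathcal F$.

## 5. The lower bound: proof of Theorem 3

We use two classical results.

**Warren's bound** ([16]; see [12, Corollary 2.1]). Any $m$ real polynomials of degree at most $\Delta\ge1$ in $P$ variables realize at most $(8e\Delta m)^P$ sign vectors in $\{-1,0,1\}^m$.

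**Newman's theorem** [17]. For $k\ge5$, there is a real rational function of degree at most $k$ within $3e^{-\sqrt k}$ of $|t|$ on $[-1,1]$.

Fix points $\zeta_1,\dots,\zeta_m\in Q$ and a margin $\varepsilon\in(0,1)$. Call $\mathcal S\subset\{-1,0,1\}^m$ a *sign list* if for every $F\in\mathcal N(W,L,B)$ there is $s\in\mathcal S$ such that
$$s_i=\operatorname{sign}\operatorname{Re}F(\zeta_i)\quad\text{whenever }|\operatorname{Re}F(\zeta_i)|\ge\varepsilon.$$
Let $\nu$ be the logarithm of the least size of a sign list.

**Proposition 9.** Let $2\le L\le W$ and $2\le B\le\infty$. Then:

(i) $\nu\le C(W^2+W\log m)$;

(ii) $\nu\le C\big(WL\log(BW/L)+W\log(1/\varepsilon)\big)$;

(iii) $\nu\le C\big(WL\log(W\log(B/\varepsilon))+W\log m\big)$.

Part (i) extends the method of Goldberg and Jerrum [12] by eliminating square roots. Part (ii) refines the entropy argument of [1]. Part (iii) replaces the activation by a rational function, an idea used for ReLU networks in [18, 19].

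### 5.1. Reduction to one architecture

A hidden neuron with no incoming weight and no bias outputs $0$. Delete such neurons repeatedly, allowing empty layers. At most $W$ hidden neurons remain. So there are at most $2^{CW\log W}$ choices of depth, layer sizes and weight positions.

Since $(2W/L)^L\ge2^LW/L\ge W$, we have
$$W\log W\le V\le W^2.\tag{5}$$
Each bound in Proposition 9 therefore absorbs an added term $CW\log W$. So it suffices to prove the proposition for one fixed architecture with $U\le W$ hidden neurons. Let $\theta\in\mathbb R^{2W}$ list the real and imaginary parts of its weights, with dummy coordinates if necessary.

### 5.2. Proof of (i)

Fix an input $\zeta$. Number the hidden neurons $1,\dots,U$ layer by layer, and give the output the number $U+1$. The preactivations satisfy
$$y_v=\ell_v+\sum_{u<v}a_{vu}\,\sigma(y_u),$$
where $\ell_v$ and $a_{vu}$ are complex-valued linear functions of $\theta$. Call a hidden neuron $v$ *active* if $|y_v|>1$.

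**Clearing denominators.** For each $I\subset\{1,\dots,U\}$, introduce real variables $s_v$, $v\in I$. Define polynomials in $(\theta,s)$ by $T_v=\prod_{u\in I,\,u\le v}s_u$ and
$$Y_v=T_{v-1}\ell_v+\sum_{u\in I,\ u<v}a_{vu}\,Y_u\,(s_u-T_{u-1})\,\frac{T_{v-1}}{T_u}.$$
The last quotient is a monomial. Put $R_v=(\operatorname{Re}Y_v)^2+(\operatorname{Im}Y_v)^2$. This is a real polynomial in $\theta$ and the $s_u$ with $u<v$.

Give each coordinate of $\theta$ degree $1$, and give $s_v$ degree $2^v-1$. Then $\deg T_{v-1}\le2^v-2$. By induction $\deg Y_v\le2^v-1$, because the summand with index $u$ has degree at most
$$1+2(2^u-1)+\sum_{u<t<v}2^t=2^v-1.$$
In particular, $\deg R_v\le2\deg s_v$ for $v\in I$.

Now evaluate successively at $s_v=\sqrt{R_v}$. Suppose $I$ agrees with the active set on $\{1,\dots,v-1\}$. Then $T_{v-1}>0$ and $Y_v=T_{v-1}y_v$. This follows by induction, since for an active $u<v$ we have
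$$s_u=T_{u-1}|y_u|>0,\qquad T_u\,\sigma(y_u)=Y_u(s_u-T_{u-1}).$$
Consequently, $I$ is the active set if and only if
$$v\in I\iff R_v-T_{v-1}^2>0\qquad\text{for all }v\le U.$$
In that case $\operatorname{Re}F(\zeta)$ has the sign of $\operatorname{Re}Y_{U+1}$. Letting $I$ vary, we see that the sign of $\operatorname{Re}F(\zeta)$ is determined by the signs of $2^U(U+1)$ polynomials in $(\theta,s)$, each of degree at most $2^{U+1}$.

**Eliminating the roots.** Let $P$ be a real polynomial in $(\theta,s)$ of degree at most $\Delta$, and let $s_v$ be the last root occurring in it. Substituting $R_v$ for $s_v^2$ does not increase the degree. It brings $P$ to the form $P_0+P_1s_v$, where $P_0,P_1$ involve only earlier roots. Since $s_v\ge0$, the sign of $P$ is determined by the signs of
$$P_0,\qquad P_1R_v,\qquad P_0^2-P_1^2R_v.$$
These three polynomials have degree at most $2\Delta$.

After at most $U$ rounds, no roots remain. So the signs at all $m$ inputs are determined by the signs of at most $m(U+1)6^U$ polynomials in $\theta$, each of degree at most $2^{2U+1}$. Warren's bound gives (i). ∎

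### 5.3. Proof of (ii)

In (ii) and (iii) we may assume $B<\infty$. Call $\theta$ *admissible* if all weights have modulus at most $B$.

Let $W_\ell$ be the number of weights in the $\ell$-th affine map, with $W_\ell=0$ beyond the actual depth. Put $\Lambda_\ell=B(W_\ell+1)$. By the AM–GM inequality,
$$\Lambda_1\cdots\Lambda_L\le\Lambda:=(2BW/L)^L.$$
For admissible $\theta$ and inputs in $Q$, induction over the layers gives two facts.

- **(S1)** All preactivations and neuron values have modulus at most $2\Lambda$.
- **(S2)** If an error of modulus at most $\delta$ is added at each neuron, including the output, then all preactivations and values change by at most $\delta\Lambda$.

For (S1), use $|\sigma(y)|\le|y|$. For (S2), the maximal change $e_\ell$ in layer $\ell$ satisfies $e_\ell\le BW_\ell e_{\ell-1}+\delta$, so $e_\ell\le\delta\Lambda_1\cdots\Lambda_\ell$.

Suppose two admissible parameter vectors differ by at most $\delta'$ in each weight. By (S1), the second network is the first one evaluated with errors at most $2W\Lambda\delta'$. By (S2), their outputs differ by at most $2W\Lambda^2\delta'$.

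Take $\delta'=\varepsilon/(4W\Lambda^2)$. The sign vectors of the networks in a $\delta'$-net of admissible parameters then form a sign list, of size at most $(CB/\delta')^{2W}$. Since $B,W\le\Lambda$ and $\log\Lambda\le2L\log(BW/L)$, this proves (ii). ∎

### 5.4. Proof of (iii)

**Lemma 10.** Let $H\ge2$ and $0<\delta\le1$. There is a real rational function $r$ of degree at most $C\log^4(H/\delta)$, without poles in $[0,H^2]$, such that
$$|\sigma(y)-y\,r(|y|^2)|\le\delta\qquad\text{for }|y|\le H.$$

*Proof.* Take the even part of Newman's approximant and rescale. This gives a rational function $S$ of degree at most $C\log^2(H/\delta)$ with $|S(t)-\sqrt t|\le\delta/4$ on $[0,H^2]$. On this interval $|S(t)-1|\le H$, so we may define
$$\mu(t)=\tfrac12\Big(1+S(t)+S\big((S(t)-1)^2\big)\Big).$$
It is within $\delta/2$ of
$$\mu_0(t)=\max(1,\sqrt t)=\tfrac12\big(1+\sqrt t+|\sqrt t-1|\big).$$
In particular $\mu\ge1/2$.

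Put $r=1-1/\mu$, which has the stated degree. With $t=|y|^2$ we have $\sigma(y)=y(1-1/\mu_0(t))$. The error is therefore $|y|\,|\mu-\mu_0|/(\mu\mu_0)\le\delta$. ∎

Apply the lemma with $H=3\Lambda$ and $\delta=\varepsilon/(2\Lambda)$. Since $\log\Lambda\le3W\log B$, the degree of $r$ is at most some positive integer
$$\kappa\le C\big(W\log(B/\varepsilon)\big)^4.$$

Replace $\sigma$ by $\tilde\sigma(y)=y\,r(|y|^2)$ throughout the network, and call the result $\tilde F$. Apply (S1) and (S2) layer by layer. For admissible $\theta$, all new preactivations have modulus at most $3\Lambda$, and $|\tilde F-F|\le\varepsilon/2$ on $Q$. So the vectors $(\operatorname{sign}\operatorname{Re}\tilde F(\zeta_i))_{i\le m}$, for admissible $\theta$, form a sign list. We now count them.

Fix an input. Suppose the values in one layer are quotients of polynomials in $\theta$ of degree at most $\Delta$, with a common real denominator $T$ that does not vanish at admissible $\theta$. This holds for the input layer with $\Delta=0$.

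A preactivation of the next layer has the form $Y/T$ with $\deg Y\le\Delta+1$. Write $r=r_1/r_2$ in lowest terms. Then
$$\tilde\sigma(Y/T)=\frac{Y\cdot T^{2\kappa}r_1(|Y|^2/T^2)}{T\cdot T^{2\kappa}r_2(|Y|^2/T^2)}.$$
The numerator and denominator are polynomials of degree at most $(2\kappa+1)(\Delta+1)$. The denominator is real and does not vanish at admissible $\theta$. Bringing at most $W$ such quotients to a common denominator gives a new degree bound $\Delta'$ with $\Delta'+1\le4W\kappa(\Delta+1)$.

At the output, $\tilde F=Y/T$, and its real part has the sign of $T\operatorname{Re}Y$. This polynomial has degree at most $2(4W\kappa)^L$. By Warren's bound, the logarithm of the number of sign vectors is at most
$$2W\log\big(16e\,m\,(4W\kappa)^L\big).$$
This proves (iii). ∎

### 5.5. From sign lists to approximation

We finish with the standard bump-function argument; compare [4, 8].

Let $\Gamma\ge2$ be a constant to be chosen. Put $k=\lceil(\Gamma V)^{1/D}\rceil$ and $m=k^D$, so that $\Gamma V\le m\le2^D\Gamma V$. Fix $\chi\in C_c^\infty((0,1)^D)$ with $\chi=1$ on $[\frac14,\frac34]^D$. For a small constant $c_0=c_0(d,n)\in(0,1)$ and $\varepsilon=c_0k^{-n}$, all the functions
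$$g_\omega(x)=2\varepsilon\sum_{l\in\{0,\dots,k-1\}^D}\omega_l\,\chi(kx-l),\qquad\omega\in\{\pm1\}^m,$$
belong to $\mathcal F$.

By (5), both $\log m$ and $\log(1/\varepsilon)$ are at most $C\log\Gamma\cdot\log W$. Hence, for any $m$ points of $Q$, Proposition 9 and (5) give
$$\nu\le CV\log\Gamma,\tag{6}$$
with $C$ independent of $\Gamma$.

Suppose that $E_1(W,L,B)<2^{-D-3}\varepsilon$. For each $\omega$, choose $F_\omega\in\mathcal N(W,L,B)$ with $\|g_\omega-F_\omega\|_{L^1}\le2^{-D-3}\varepsilon$. Let $t$ be uniformly distributed in $[\frac14,\frac34]^D$, and put $\zeta_l=(l+t)/k$. Then
$$\mathbb E_t\,\frac1m\sum_l|g_\omega(\zeta_l)-F_\omega(\zeta_l)|\le2^D\|g_\omega-F_\omega\|_{L^1}\le\frac\varepsilon8.$$

Call $l$ *bad for $\omega$* if the error at $\zeta_l$ exceeds $\varepsilon$. We can fix $t$ so that the fraction of bad indices, averaged over $\omega$, is at most $1/8$. Then at least half of all $\omega$ have at most $m/4$ bad indices.

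If $l$ is not bad, then $\omega_l\operatorname{Re}F_\omega(\zeta_l)\ge\varepsilon$. So, for any sign list at these points, each of these $\omega$ agrees with some member of the list in at least $3m/4$ places. By Hoeffding's inequality, one member can do this for at most $2^me^{-m/8}$ vectors $\omega$. Therefore
$$\nu\ge m/8-1\ge\Gamma V/8-1.$$
This contradicts (6) once $\Gamma=\Gamma(d,n)$ is large enough. Hence
$$E_1(W,L,B)\ge2^{-D-3}\varepsilon\ge cV^{-n/D},$$
which proves Theorem 3. ∎

## 6. Proof of Corollary 4

We have $E_1\le E_p\le E_\infty$. For bounded $W$, the upper bounds follow from the zero network, so for these we may assume that $W$ is large.

**(a)** Here $V\le(1+\beta)WL\log W$, which gives the lower bound. For $L\ge L_0$, Theorem 2 gives the upper bound, because $\log(2W/L)\ge\eta\log W$.

For $3\le L<L_0$, apply Theorem 1 with $\varepsilon=C'(W\log W)^{-n/D}$ and $C'$ a large constant. For large $W$, the network has at most $W$ weights. They are bounded by $C(W\log W)^{(n+D+2)/D}\le W^{n+3}$.

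**(b)** Combine Theorem 2 with $V\le WL\log(2W/L)$.

**(c)** The upper bound is Theorem 2 with $L=W$. A network with at most $W$ weights and depth greater than $W$ has a zero weight matrix, so it is constant. Hence $\mathcal N(W,\infty,B)\subset\mathcal N(W,W,\infty)$ as sets of functions, and Theorem 3 applies with $V=W^2$. ∎
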